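\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\ii}{{\bf i}}

\title[Gaussian measures and the Euler flow]
{Singularity of gaussian measures transported by the incompressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Starting from an idea of Tzvetkov and Visciglia for the Benjamin-Ono equation, we study gaussian measures with independent Fourier coefficients under the Euler flow on $\T^d$, $d\geq 2$. The variances are arbitrary, provided that the vorticity has some positive Sobolev regularity. We prove that, unless the active frequencies lie on a line or (for $d=2$) on a circle, there is a set of full measure in which every solution spends zero time. Hence the transported measure is singular for almost every time, and no weighted gaussian measure is quasi-invariant. For $d=2$ this proves a conjecture of Bedrossian and Latocca.
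\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Transport of the measures}
The purpose of this article is to decide which gaussian measures with independent Fourier coefficients are quasi-invariant under the incompressible Euler flow, and in this way to prove a conjecture of Bedrossian and Latocca \cite{BL}. The argument combines a gaussian computation at time zero, of the kind introduced by Tzvetkov and Visciglia in \cite{TV}, with the analyticity in time of the particle trajectories.

On $\T^d=(\R/2\pi\Z)^d$, $d\geq 2$, consider the Euler equations
\begin{equation}\label{euler}
\partial_t u+u\cdot\nabla u+\nabla p=0,\qquad {\rm div}\,u=0.
\end{equation}
Fix $\gamma\in(0,1)$. Let $X$ be the space of real, divergence free, mean zero vector fields of class $C^{1,\gamma}$, and let ${\mathcal B}_R$ be its closed ball of radius $R$. We give $X$ the topology and the Borel sets induced by $L^2$.

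The Cauchy theory in $X$ is classical (see e.g. \cite{Ch}). Each $u\in X$ generates a unique maximal solution $\Phi_tu$. It is defined on an open interval $I(u)\ni 0$ and is locally bounded in $C^{1,\gamma}$. For every $R$ there is $r>0$ such that $(t,u)\mapsto \Phi_tu$ is defined and continuous on $[-r,r]\times{\mathcal B}_R$. By iteration, $\Phi$ is a Borel map with a Borel domain. If $d=2$ then $I(u)=\R$, by Wolibner \cite{W}. A finite Borel measure $\rho$ on $X$ is transported to
$$
\Phi_t^\#\rho\,(E)=\rho\{u\,|\,t\in I(u),\ \Phi_tu\in E\},
$$
and $\rho$ is called quasi-invariant if $\Phi_t^\#\rho\ll\rho$ for every $t\in\R$.

Next let $u^\star\in X$, and let $a_n=a_{-n}\geq 0$, $n\in\Z^d\setminus\{0\}$, satisfy
\begin{equation}\label{hyp}
\sum_{n\neq 0}|n|^{2\sigma}a_n^2<\infty\quad\hbox{ for some }\sigma>\gamma.
\end{equation}
As $\gamma$ is at our disposal, every $\sigma>0$ is allowed. We denote by $\mu$ the law of
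\begin{equation}\label{random}
u(x)=u^\star(x)+\sum_{n\neq 0}\frac{a_n}{|n|}\,{\bf g}_n\,e^{\ii n\cdot x}.
\end{equation}
Here ${\bf g}_n$ is a standard complex gaussian vector in the complexified hyperplane orthogonal to $n$. We require ${\bf g}_{-n}=\overline{{\bf g}_n}$, and apart from this the ${\bf g}_n$ are independent. The Kolmogorov continuity criterion gives $\mu(X)=1$. If $d=2$ and $u^\star=0$, the vorticity is $\sum a_ng_ne^{\ii n\cdot x}$ with scalar gaussians $g_n$, which is the setting of \cite{BL}.

We call the set of active frequencies
$$
\SSS=\{n\,|\,a_n>0\}
$$
\emph{degenerate} if it lies on a line through the origin, or if $d=2$ and it lies on a circle centered at the origin. If $\SSS$ is degenerate and $u^\star=0$, then \eqref{random} is a shear flow or an eigenfunction of the Laplacian on $\T^2$. It is therefore a steady state, and $\mu$ is trivially invariant. Our main result describes all the other $\SSS$.

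\begin{thm}\label{main}
Assume \eqref{hyp}, and assume that $\SSS$ is not degenerate. Then there is a Borel set $\Sigma\subset X$ such that $\mu(\Sigma)=1$ and
$$
\big|\{t\in I(u)\,|\,\Phi_tu\in\Sigma\}\big|=0,\qquad\forall\,u\in X.
$$
\end{thm}

\begin{cor}\label{coro}
Under the assumptions of Theorem~\ref{main}, let $\rho$ be a finite Borel measure on $X$. Then:
\begin{enumerate}
\item $\Phi_t^\#\rho\perp\mu$ for almost every $t$. In particular $\Phi_t^\#\mu\perp\mu$ for almost every $t$.
\item If $\rho$ is quasi-invariant then $\rho\perp\mu$. In particular no measure $F\,d\mu$, with $0\leq F\in L^1(d\mu)$ and $F\neq0$, is invariant or quasi-invariant.
\end{enumerate}
\end{cor}

Hence, for $u^\star=0$ and under \eqref{hyp},
\begin{equation}\label{classif}
\mu\hbox{ is quasi-invariant}\iff\mu\hbox{ is invariant}\iff\SSS\hbox{ is degenerate}.
\end{equation}

For $d=2$ and $\sigma>3$, Bedrossian and Latocca \cite{BL} gave a sufficient condition for non-invariance and showed that it is generic. They conjectured the second equivalence in \eqref{classif} for all $\sigma>0$, and they stated the corresponding conjecture for quasi-invariance as \cite[Conjecture~1.10]{BL}. The classification of the invariant measures is the subject of the recent work of Liu \cite{Liu}. He also shows that quasi-invariance and invariance are equivalent when $\SSS$ lies in finitely many lines through the origin. Obstructions to quasi-invariance under transport flows are studied by de Suzzoni and Latocca \cite{dSL}. Singularity results for other equations can be found in \cite{OST,CT,NT,Coe}.

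Theorem~\ref{main} puts no restriction on a non-degenerate $\SSS$, and it needs no lower bound, monotonicity or slow variation of $(a_n)$. It gives singularity rather than the mere failure of absolute continuity, it allows an arbitrary mean, and it holds in every dimension.

\begin{remark}
Some decay of $(a_n)$ is needed. For $d=2$ and $a_n=1$ the vorticity is white noise, and stationary solutions with this law exist \cite{AC,F}. We do not treat the regularities between white noise and \eqref{hyp}. We also do not decide whether exceptional times $t\neq0$ can occur in the statement $\Phi_t^\#\mu\perp\mu$.
\end{remark}

\subsection{A necessary condition at time zero}
Let us now state the main tool. In terms of the Fourier coefficients, \eqref{euler} reads
\begin{equation}\label{fourier}
\frac{d}{dt}u_n=B_n(u),\qquad B_n(u)=-\ii P_n\sum_{l+m=n}(n\cdot u_l)\,u_m,
\end{equation}
where $P_n$ is the orthogonal projector on the hyperplane orthogonal to $n$. Notice that $B_n$ is a continuous quadratic map on $L^2$.

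By a \emph{cylindrical polynomial} we mean a polynomial $G$ in the components of finitely many $u_n$. We say that $G$ is real if it is real valued on $X$. We set
$$
\LL G=\sum_nB_n\cdot\frac{\partial G}{\partial u_n},\qquad\hbox{so that}\qquad\frac{d}{dt}G(\Phi_tu)=(\LL G)(\Phi_tu).
$$
The size of $G$ is measured by
$$
\kappa(G)=\max\{|n|\,|\,u_n\hbox{ appears in }G\}+\log(1+|G|),
$$
where $|G|$ is the sum of the moduli of the coefficients in the expression defining $G$. Finally we introduce the time average
\begin{equation}\label{average}
\tilde\mu=\int_\R e^{-|t|}\,\Phi_t^\#\mu\,dt.
\end{equation}

\begin{thm}\label{criterion}
Assume that $\mu$ and $\tilde\mu$ are not mutually singular. Let $G_N$ be real cylindrical polynomials of degree at most $q$, and let $D_N\rightarrow\infty$ be such that
$$
\|G_N\|_{L^2(d\mu)}\leq1,\qquad\sup_N\frac{\kappa(G_N)}{D_N}<\infty.
$$
Then $D_N^{-1}\LL G_N\rightarrow0$ weakly in $L^2(d\mu)$. In particular
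$$
\int\LL G_N\,d\mu=o(D_N).
$$
\end{thm}

The hypothesis concerns the flow, while the conclusion involves only gaussian integrals at time zero.

\subsection{Comparison with the Benjamin-Ono and Szeg\H{o} equations}
In \cite{TV} the behavior of a weighted gaussian measure under the Benjamin-Ono flow is tested as follows. One differentiates a truncation of the energy defining the measure, one freezes the result at $t=0$, and one estimates it in the Lebesgue spaces of the gaussian measure. There this quantity tends to zero, and this was later turned into a proof of invariance \cite{TV2}.

We use the same test in the opposite direction. The energy defining $\mu$ is formally $\frac12\sum|{\bf g}_n|^2$. Our $G_N$ is a normalized truncation of the cubic part of its time derivative, in which we keep triads made of one fixed frequency and two large ones. As in \cite{TV}, the products of three gaussians attached to different triads are orthogonal. It follows that $\int\LL G_N\,d\mu$ equals the $\ell^2$ norm $S_N$ of the coefficients of this truncation.

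The divergence of such a norm does not by itself imply singularity. For dispersive equations it can be compensated by oscillations in time, as in the quasi-invariance theory initiated in \cite{Tz}. For the Szeg\H{o} equation, Coe and Tolomeo \cite{CT} use the finiteness of this norm as a benchmark. They prove singularity, for a range of power laws, through a Taylor expansion in time with sharp bounds on the remainder. For a general sequence $(a_n)$ no such bounds are at hand, since $a_n$ may be much smaller than the contributions that the mode $n$ receives from other modes.

The main point of the present paper is that the control of the remainder can be deduced from the hypothesis that we wish to refute. The function $t\mapsto G_N(\Phi_tu)$ is holomorphic and bounded by $e^{CD_N}$ on a fixed disc. If $\mu$ and $\tilde\mu$ are not mutually singular then, on a set of data of positive measure, this function is also of size $O(1)$ at most small real times. These two facts force it to be smooth at the time scale $D_N^{-1}$. After rescaling time we obtain a limit process with stationary marginals, whose derivative must have mean zero. This yields $S_N=o(D_N)$. The little $o$ is essential, because for a power law both $S_N$ and $D_N$ are of order $N$.

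\begin{notation}
Integrals over $\T^d$ are normalized, and $u_n=\int u\,e^{-\ii n\cdot x}dx$;\\
the dot denotes the bilinear scalar product of $\C^d$;\\
$|E|$ is the Lebesgue measure of $E\subset\R$;\\
$\|\nu\|$ is the total variation of a signed measure $\nu$;\\
$U_t=\{u\in X\,|\,t\in I(u)\}$, so that $\Phi_t$ maps $U_t$ onto $U_{-t}$ with inverse $\Phi_{-t}$;\\
${\mathcal P}_q$ is the closure in $L^2(d\mu)$ of the real cylindrical polynomials of degree at most $q$. Since $|B_n(u)|\leq|n|\|u\|_{L^2}^2$, and the same bound holds for the partial sums in \eqref{fourier}, we have $\LL G\in{\mathcal P}_{q+1}$ when $G$ is real of degree at most $q$.
\end{notation}

Theorem~\ref{criterion} is proved in Sections~\ref{sec:anal}--\ref{sec:crit}, and Theorem~\ref{main} in Sections~\ref{sec:comp}--\ref{sec:main}.

\section{On the time dependence of the Fourier coefficients}\label{sec:anal}

The aim of this section is the following proposition.

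\begin{prop}\label{analytic}
For every $R\geq1$ there is $r=r(R)>0$ with the following property. If $u\in{\mathcal B}_R$ then $(-r,r)\subset I(u)$, and for every $n$ the function $t\mapsto(\Phi_tu)_n$ has a holomorphic extension to $\{|z|<r\}$ which is bounded by $2Re^{|n|}$.
\end{prop}

It is a consequence of the analyticity of the particle trajectories, due to Serfati \cite{Se} (see also \cite{Sh,FZ,CVW}). We include a proof, based on the Cauchy invariants as in \cite{FZ}. Let $Z=C^{1,\gamma}(\T^d;\C^d)$, with a norm that dominates the supremum norm. Given $u\in X$, we denote by $y+\xi(t,y)$ the position at time $t$ of the particle starting from $y$, and we set $\eta=\partial_t\xi$.

\begin{lem}\label{lagr}
There exist $\delta\in(0,1)$ and a holomorphic map $Q$, from the ball $\{\|\xi\|_Z<\delta\}$ to the operators on $Z$ of norm at most $1/2$, such that for every $u\in X$
$$
\eta(t)=u+Q(\xi(t))\eta(t)\qquad\hbox{whenever }\|\xi(t)\|_Z<\delta.
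$$
\end{lem}

{\bf Proof.} Write $(\nabla\eta)_{ij}=\partial_j\eta_i$ and $J={\rm Id}+\nabla\xi$. The pressure is of class $C^{2,\gamma}$, and $\partial_t\eta=-(\nabla p)(t,y+\xi)$. Hence the matrix
$$
\partial_t(J^T\nabla\eta)=\nabla\eta^T\nabla\eta-J^T(\nabla^2p)(t,y+\xi)J
$$
is symmetric, and the antisymmetric part of $J^T\nabla\eta$ is constant in time. Moreover ${\rm tr}(\nabla\eta\,J^{-1})=0$ by incompressibility. These two facts can be written as
\begin{align*}
\nabla\eta-\nabla\eta^T&=\nabla u-\nabla u^T+\big(\nabla\eta^T\nabla\xi-\nabla\xi^T\nabla\eta\big),\\
{\rm div}\,\eta&={\rm tr}\big(\nabla\eta\,({\rm Id}-J^{-1})\big).
\end{align*}
Since the particle map preserves the volume, $\eta$ has mean zero. Therefore
$$
\eta=\Delta^{-1}\big(\nabla{\rm div}\,\eta+{\rm div}(\nabla\eta-\nabla\eta^T)\big)=u+Q(\xi)\eta,
$$
where
$$
Q(\xi)\eta=\Delta^{-1}\nabla\,{\rm tr}\big(\nabla\eta\,({\rm Id}-J^{-1})\big)+\Delta^{-1}{\rm div}\big(\nabla\eta^T\nabla\xi-\nabla\xi^T\nabla\eta\big).
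$$
The space $C^\gamma$ is a Banach algebra, and $\Delta^{-1}\partial_j$ maps it continuously into $C^{1,\gamma}$. Hence $Q$ is holomorphic near $\xi=0$. We conclude since $Q(0)=0$.

\hfill$\Box$

{\bf Proof of Proposition \ref{analytic}.} The map $V(\xi)=({\rm Id}-Q(\xi))^{-1}u$ is holomorphic and bounded by $2R$ on the ball of radius $\delta$. By the Cauchy estimates it is Lipschitz on the ball of radius $\delta/2$, with a constant depending only on $R$. Picard iteration gives $r=r(R)$ and a holomorphic solution of
$$
\xi'(z)=V(\xi(z)),\qquad\xi(0)=0,\qquad|z|<r,
$$
with $\|\xi(z)\|_Z<\delta/2$. After decreasing $r$ we also have $(-r,r)\subset I(u)$.

The velocity $\eta(t)$ of the particles is locally bounded in $Z$, so their displacement is locally Lipschitz in $t$ with values in $Z$. By Lemma~\ref{lagr} the displacement solves the same differential equation as long as it stays in the ball of radius $\delta$. It thus coincides with the holomorphic solution on $(-r,r)$. The volume preserving change of variable $x=y+\xi(t,y)$ gives
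$$
(\Phi_tu)_n=\int\xi'(t,y)\,e^{-\ii n\cdot(y+\xi(t,y))}\,dy.
$$
The r.h.s. is holomorphic for $|t|<r$ and is bounded by $2Re^{|n|}$.

\hfill$\Box$

\section{Preliminary estimates}

We shall need three general facts. The first is the inequality of Carbery and Wright \cite[Theorem~8]{CW}. Its constant does not depend on the number of gaussian variables, so it extends from cylindrical polynomials to their $L^2$ limits.

\begin{lem}\label{CW}
For every $q\geq1$ there is $C_q>0$ such that
$$
\mu\{|Y|\leq\epsilon\|Y\|_{L^2(d\mu)}\}\leq C_q\,\epsilon^{1/q},\qquad\forall\,Y\in{\mathcal P}_q\setminus\{0\},\ \epsilon>0.
$$
In particular an element of ${\mathcal P}_q$ that vanishes on a set of positive measure is zero.
\end{lem}

The second says that a holomorphic function bounded by $e^K$ has moderate growth on most discs of radius $1/K$. It is in the spirit of the doubling estimates of Donnelly and Fefferman \cite{DF}.

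\begin{lem}\label{doubling}
Let $f$ be holomorphic on $\{|z|<r\}$, with $\log(1+|f|^2)\leq K$. Then for $0<b\leq r/8$ and $\lambda\geq2$,
$$
\Big|\Big\{t\in[0,r/4]\ \Big|\ |f(t)|\leq\lambda,\ \sup_{|z-t|\leq b}|f(z)|>\lambda^6\Big\}\Big|\leq\frac{6\,bK}{\log\lambda}.
$$
\end{lem}

{\bf Proof.} The function $v=\log(1+|f|^2)$ is smooth and subharmonic, and $0\leq v\leq K$. Let $m(t,s)$ be the mass of $\frac1{2\pi}\Delta v$ in the disc of center $t$ and radius $s$. The Jensen formula reads
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}v(t+s_0e^{\ii\theta})\,d\theta=v(t)+\int_0^{s_0}m(t,s)\,\frac{ds}s.
\end{equation}
Choosing $t=0$ and letting $s_0\rightarrow r$ we get $m(0,r/2)\leq K/\log2$.

Set $\beta(t)=\int_0^{2b}m(t,s)\,\frac{ds}s$. For $t\in[0,r/4]$ and $s\leq2b$, the disc of center $t$ and radius $s$ lies in $\{|z|\leq r/2\}$. A given point belongs to this disc only for $t$ in an interval of length at most $2s$. By the Fubini theorem,
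$$
\int_0^{r/4}\beta(t)\,dt\leq\int_0^{2b}2s\,m(0,r/2)\,\frac{ds}s\leq6\,bK.
$$
Thus $\beta(t)\leq\log\lambda$ outside a set of measure at most $6bK/\log\lambda$.

The Poisson kernel of a disc is at most $3$ on the concentric disc of half the radius. As $v$ is nonnegative and subharmonic, \eqref{jensen} with $s_0=2b$ gives
$$
v(z)\leq3\big(v(t)+\beta(t)\big),\qquad|z-t|\leq b.
$$
If $|f(t)|\leq\lambda$ then $v(t)\leq3\log\lambda$. If moreover $\beta(t)\leq\log\lambda$, we get $v(z)\leq12\log\lambda$ and hence $|f(z)|\leq\lambda^6$.

\hfill$\Box$

The third is a version, for the flow $\Phi$, of the continuity of translations in $L^1(\R)$.

\begin{lem}\label{TV}
If $\nu$ is a finite nonnegative measure and $\nu\ll\tilde\mu$, then
$$
\lim_{s\rightarrow0}\|\Phi_s^\#\nu-\nu\|=0.
$$
\end{lem}

{\bf Proof.} The operator $\Phi_s^\#$ does not increase the total variation. By density we can therefore assume $\nu=f\tilde\mu$, with $f\geq0$ bounded and continuous.

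We have $\Phi_s^\#\Phi_t^\#\mu\leq\Phi_{s+t}^\#\mu$, and hence $\Phi_s^\#\tilde\mu\leq e^{|s|}\tilde\mu$ by \eqref{average}. It follows that
$$
\Phi_s^\#\nu\leq e^{|s|}\,{\bf 1}_{U_{-s}}\,(f\circ\Phi_{-s})\,\tilde\mu.
$$
The density on the r.h.s. converges to $f$ pointwise and boundedly as $s\rightarrow0$. So the positive part of $\Phi_s^\#\nu-\nu$ has mass tending to zero. The same holds for the negative part, because the total mass of $\Phi_s^\#\nu$ is $\nu(U_s)$, which tends to $\nu(X)$.

\hfill$\Box$

\section{Proof of Theorem \ref{criterion}}\label{sec:crit}

By the Lebesgue decomposition of $\mu$ with respect to $\tilde\mu$, there is a Borel set $A$ such that
$$
\mu(A)>0,\qquad\nu:={\bf 1}_A\,\mu\ll\tilde\mu.
$$
We set $Y_N=D_N^{-1}\LL G_N\in{\mathcal P}_{q+1}$. If $[-D_N^{-1},D_N^{-1}]\subset I(u)$ we define
$$
h_N(s,u)=G_N(\Phi_{s/D_N}u),\qquad M_N(u)=\max_{0\leq i\leq2}\ \sup_{|s|\leq1}|\partial_s^ih_N(s,u)|.
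$$
Otherwise we set $h_N=0$ and $M_N=\infty$. By Proposition~\ref{analytic} and the flow property, $h_N$ is smooth in $s$. Notice that $|Y_N|\leq M_N$. We first prove the following estimate.

\begin{prop}\label{tight}
We have
$$
\lim_{\lambda\rightarrow\infty}\ \limsup_{N\rightarrow\infty}\ \nu\{M_N>\lambda\}=0.
$$
\end{prop}

{\bf Proof.} Fix $R\geq1$ and let $r=r(R)$ be as in Proposition~\ref{analytic}. For $u\in{\mathcal B}_R$, the function $t\mapsto G_N(\Phi_tu)$ has a holomorphic extension $f$ to $\{|z|<r\}$, and
$$
|f|\leq|G_N|\,\big(2Re^{\kappa(G_N)}\big)^q.
$$
Hence $\log(1+|f|^2)\leq C_RD_N$ for large $N$, uniformly in $u\in{\mathcal B}_R$.

We apply Lemma~\ref{doubling} with $b=2/D_N$, which is at most $r/8$ for large $N$. If $|f|\leq\lambda^6$ on the disc of center $t$ and radius $b$, the Cauchy estimates give $M_N(\Phi_tu)\leq2\lambda^6$. Therefore, for $\lambda\geq2$ and $u\in{\mathcal B}_R$,
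\begin{equation}\label{badtimes}
\big|\{t\in[0,r/4]\,|\,|G_N(\Phi_tu)|\leq\lambda,\ M_N(\Phi_tu)>2\lambda^6\}\big|\leq\frac{12\,C_R}{\log\lambda}.
\end{equation}

Let $0<\tau\leq r/4$ and $\epsilon(\tau)=\sup_{0\leq t\leq\tau}\|\Phi_t^\#\nu-\nu\|$. For each $t\in[0,\tau]$ we have
\begin{align*}
\nu\{M_N>2\lambda^6\}&\leq\epsilon(\tau)+\Phi_t^\#\nu\,\{M_N>2\lambda^6\}\\
&\leq\epsilon(\tau)+\Phi_t^\#\nu\,\{|G_N|>\lambda\}+\mu(X\setminus{\mathcal B}_R)\\
&\quad+\nu\{u\in{\mathcal B}_R\,|\,|G_N(\Phi_tu)|\leq\lambda,\ M_N(\Phi_tu)>2\lambda^6\}.
\end{align*}
Since $\nu\leq\mu$ and $\|G_N\|_{L^2(d\mu)}\leq1$, the Tchebychev inequality gives
$$
\Phi_t^\#\nu\,\{|G_N|>\lambda\}\leq\epsilon(\tau)+\lambda^{-2}.
$$
We now average over $t\in[0,\tau]$ and use \eqref{badtimes} for the last term. For large $N$ we obtain
$$
\nu\{M_N>2\lambda^6\}\leq2\epsilon(\tau)+\lambda^{-2}+\mu(X\setminus{\mathcal B}_R)+\frac{12\,C_R}{\tau\log\lambda}.
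$$
By Lemma~\ref{TV}, $\epsilon(\tau)\rightarrow0$ as $\tau\rightarrow0$. The r.h.s. is thus arbitrarily small if we choose first $R$ large, then $\tau$ small, and finally $\lambda$ large.

\hfill$\Box$

{\bf Proof of Theorem \ref{criterion}.}

\smallskip
{\em First step: $(Y_N)$ is bounded in $L^2(d\mu)$.}
\smallskip

By Proposition~\ref{tight} there is $\lambda$ such that $\mu\{|Y_N|\leq\lambda\}\geq\mu(A)/2$ for large $N$. If $Y_N\neq0$, Lemma~\ref{CW} gives
$$
\frac{\mu(A)}2\leq C_{q+1}\Big(\frac{\lambda}{\|Y_N\|_{L^2(d\mu)}}\Big)^{1/(q+1)},
$$
which is the claimed bound. It remains to show that, if $Y_N\rightarrow Y$ weakly along a subsequence, then $Y=0$.

\smallskip
{\em Second step: $Y$ vanishes almost everywhere on $A$.}
\smallskip

Let $A'\subset A$ be a Borel set with $\mu(A')>0$, and consider the probability measure $\nu'={\bf 1}_{A'}\mu/\mu(A')$. By Proposition~\ref{tight} and the Ascoli theorem, the laws of $h_N$ under $\nu'$ are tight on $C^1([-1,1])$. Along a further subsequence they converge to the law of a random function $h\in C^1([-1,1])$.

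Fix $s\in[-1,1]$. On the set $\{M_N<\infty\}$ we have
$$
(h_N(s),\partial_sh_N(s))=(G_N,Y_N)\circ\Phi_{s/D_N}.
$$
Now $\nu'\{M_N=\infty\}\rightarrow0$ by Proposition~\ref{tight}, and $\|\Phi_{s/D_N}^\#\nu'-\nu'\|\rightarrow0$ by Lemma~\ref{TV}. Hence the law of $(h(s),h'(s))$ is the limit of the laws of $(G_N,Y_N)$ under $\nu'$. In particular it does not depend on $s$.

By the first step, $G_N$ and $Y_N$ are bounded in $L^2(d\nu')$. So $h(s)$ and $h'(s)$ are square integrable, and ${\mathbb E}\,h'(s)=\lim\int Y_N\,d\nu'=\int Y\,d\nu'$ for every $s$. The Fubini theorem then gives
$$
\int Y\,d\nu'={\mathbb E}\int_0^1h'(s)\,ds={\mathbb E}\,h(1)-{\mathbb E}\,h(0)=0.
$$
As $A'$ is arbitrary, $Y=0$ almost everywhere on $A$.

\smallskip
{\em Third step: conclusion.}
\smallskip

The subspace ${\mathcal P}_{q+1}$ is weakly closed, so it contains $Y$. Since $\mu(A)>0$, Lemma~\ref{CW} implies $Y=0$.

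\hfill$\Box$

\section{Computation of $\int\LL G\,d\mu$}\label{sec:comp}

In this section we fix non-collinear $k_1,k_2\in\SSS$ and an orientation of the plane $\Pi$ that they span. For $n\in\Pi$ we denote by $n^\perp$ the rotation of $n$ by $\pi/2$ in $\Pi$, and we write $l\wedge m=l^\perp\cdot m$. For $n\in\Pi\cap\Z^d$ we set
$$
\omega_n(u)=\ii\,n^\perp\cdot u_n,\qquad\hbox{and}\qquad g_n=\frac{\omega_n(u)-\omega_n(u^\star)}{a_n}\quad\hbox{ if }n\in\SSS.
$$
If $d=2$, the $\omega_n$ are the Fourier coefficients of the vorticity. Under $\mu$ the $g_n$ are standard complex gaussian variables, independent apart from the relation $g_{-n}=\overline{g_n}$.

Given real numbers $(\ell_{i,j})_{i,j\geq N_0}$ and $N>N_0$, we define
\begin{equation}\label{LN}
L_N=\max_{N_0\leq i,j\leq N}|\ell_{i,j}|
\end{equation}
and
\begin{equation}\label{EN}
{\mathcal E}_N=\sum_{\substack{N_0\leq i<N\\N_0\leq j\leq N}}j^2(\ell_{i+1,j}-\ell_{i,j})^2+\sum_{\substack{N_0\leq i\leq N\\N_0\leq j<N}}i^2(\ell_{i,j+1}-\ell_{i,j})^2.
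\end{equation}
Our goal is the following result.

\begin{prop}\label{test}
Assume that $k_1\cdot k_2\geq0$ and that $ik_1+jk_2\in\SSS$ for all integers $i,j\geq1$. Set $\ell_{i,j}=-\log a_{ik_1+jk_2}$. Then there exist $N_0\geq1$, $C>0$ and real cylindrical polynomials $G_N$ of degree at most $3$ such that, for all $N>N_0$,
$$
\|G_N\|_{L^2(d\mu)}\leq1,\qquad\kappa(G_N)\leq C(N+L_N),
$$
$$
{\mathcal E}_N\leq C\Big(\int\LL G_N\,d\mu\Big)^2+C\log N.
$$
\end{prop}

We begin with the interaction of two modes.

\begin{lem}\label{pair}
Let $l,m\in\SSS\cap\Pi$ be non-collinear and let $n=l+m$. Then
\begin{equation}\label{pairing}
\int(\LL\omega_n)\,g_{-l}\,g_{-m}\,d\mu=(l\wedge m)\Big(\frac1{|m|^2}-\frac1{|l|^2}\Big)a_la_m.
\end{equation}
Moreover, if $|l|\neq|m|$ or if $d\geq3$, then $B_n(u)\neq0$ for $\mu$-almost every $u$.
\end{lem}

{\bf Proof.} By \eqref{fourier},
$$
\LL\omega_n=\sum_{l'+m'=n}(n\cdot u_{l'})(n^\perp\cdot u_{m'}).
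$$
Write $u=u^\star+w$. The product $g_{-l}g_{-m}$ has mean zero and is even in $w$. Hence only the part of $\LL\omega_n$ that is quadratic in $w$ contributes to \eqref{pairing}. By the Wick formula we can further restrict to $(l',m')=(l,m)$ and $(l',m')=(m,l)$. Since
$$
\int w_l\,g_{-l}\,d\mu=-\ii\,a_l\frac{l^\perp}{|l|^2},
$$
the integral in \eqref{pairing} equals
$$
-\frac{a_la_m}{|l|^2|m|^2}\Big[(n\cdot l^\perp)(n\cdot m)+(n\cdot m^\perp)(n\cdot l)\Big].
$$
The bracket is $(l\wedge m)\,n\cdot(m-l)=(l\wedge m)(|m|^2-|l|^2)$, and \eqref{pairing} follows.

If $|l|\neq|m|$, then \eqref{pairing} shows that $B_n$ is not zero in $L^2(d\mu)$. If $d\geq3$, let $\zeta$ be a real unit vector orthogonal to $\Pi$. We have
$$
\zeta\cdot B_n=-\ii\sum_{l'+m'=n}(n\cdot u_{l'})(\zeta\cdot u_{m'}),\qquad\int w_m\,(\zeta\cdot w_{-m})\,d\mu=\frac{a_m^2}{|m|^2}\,\zeta.
$$
The same computation, in which now only $(l',m')=(l,m)$ contributes, gives
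$$
\int(\zeta\cdot B_n)\,g_{-l}\,(\zeta\cdot w_{-m})\,d\mu=-(l\wedge m)\frac{a_la_m^2}{|l|^2|m|^2}\neq0.
$$
In both cases the real or the imaginary part of some component of $B_n$ is a nonzero element of ${\mathcal P}_2$. We conclude by Lemma~\ref{CW}.

\hfill$\Box$

{\bf Proof of Proposition \ref{test}.} Let $e\in\{k_1,k_2\}$, $n=ik_1+jk_2$ with $i,j\geq1$, and $m=n+e$. We set
$$
\theta_{e,n}=\int\LL(g_e\,g_n\,g_{-m})\,d\mu.
$$
We use the Leibniz rule, and we apply \eqref{pairing} to the three decompositions $e=(-n)+m$, $n=(-e)+m$ and $-m=(-e)+(-n)$. This gives
\begin{multline}\label{theta}
\theta_{e,n}=(e\wedge n)\Big[\Big(\frac1{|m|^2}-\frac1{|n|^2}\Big)\frac{a_na_m}{a_e}+\Big(\frac1{|e|^2}-\frac1{|m|^2}\Big)\frac{a_ea_m}{a_n}\\
+\Big(\frac1{|n|^2}-\frac1{|e|^2}\Big)\frac{a_ea_n}{a_m}\Big].
\end{multline}
In particular $\theta_{e,n}$ is real.

Put $x=\log(a_m/a_n)$. The sequence $(a_n)$ is bounded, $|m|\geq|n|$, and $e^{|x|}\leq1+2|\sinh x|$. Hence the bracket in \eqref{theta} equals
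$$
\frac{2a_e}{|e|^2}\sinh x+O\Big(\frac{1+|\sinh x|}{|n|^2}\Big).
$$
If $i,j\geq N_0$ with $N_0$ large, the part of the error that contains $\sinh x$ is absorbed by the main term. As $|x|\leq|\sinh x|$ and $|e\wedge n|\leq C|n|$, we deduce
\begin{equation}\label{lower}
|e\wedge n|\,\Big|\log\frac{a_{n+e}}{a_n}\Big|\leq C|\theta_{e,n}|+\frac C{|n|}.
\end{equation}

Let ${\mathcal A}_N$ be the set of pairs $(e,n)$, $e\in\{k_1,k_2\}$, such that both $n$ and $n+e$ have the form $ik_1+jk_2$ with $N_0\leq i,j\leq N$. Define
$$
S_N^2=\sum_{(e,n)\in{\mathcal A}_N}\theta_{e,n}^2,\qquad G_N=\frac1{S_N}\,{\rm Re}\sum_{(e,n)\in{\mathcal A}_N}\theta_{e,n}\,g_e\,g_n\,g_{-n-e},
$$
with $G_N=0$ if $S_N=0$. Then $\int\LL G_N\,d\mu=S_N$.

The products $g_eg_ng_{-n-e}$, $(e,n)\in{\mathcal A}_N$, are orthonormal in $L^2(d\mu)$. Indeed, $g_{k_1}$ and $g_{k_2}$ are independent of each other and of all the other factors, so we only have to consider pairs with the same $e$. In this case the Wick formula gives
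$$
\int g_ng_{-n-e}\,\overline{g_{n'}g_{-n'-e}}\,d\mu={\bf 1}_{n=n'}+{\bf 1}_{n+n'+e=0},
$$
and $n+n'+e=0$ is impossible in the quadrant under consideration. Thus $\|G_N\|_{L^2(d\mu)}\leq1$.

All the frequencies in $G_N$ are at most $CN$. Each $g_{\pm n}$ is a polynomial of degree one with $|g_{\pm n}|\leq C|n|/a_n$, in the sense of the sum of the moduli of the coefficients. Moreover $\sum|\theta_{e,n}|\leq CNS_N$. Hence $|G_N|\leq CN^3e^{2L_N}$, and so $\kappa(G_N)\leq C(N+L_N)$.

Finally, for $n=ik_1+jk_2$ we have $|k_1\wedge n|=j|k_1\wedge k_2|$ and $|k_2\wedge n|=i|k_1\wedge k_2|$. Squaring \eqref{lower} and summing over ${\mathcal A}_N$, we get ${\mathcal E}_N\leq CS_N^2+C\log N$.

\hfill$\Box$

\section{A calculus lemma}

The next lemma shows that a sequence with small ${\mathcal E}_N$ cannot decay.

\begin{lem}\label{calculus}
Let $(\ell_{i,j})_{i,j\geq N_0}$ be real numbers, with $N_0\geq1$, and let $L_N$, ${\mathcal E}_N$ be given by \eqref{LN}, \eqref{EN}. If
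$$
{\mathcal E}_N=o\big((N+L_N)^2\big)\quad\hbox{ as }N\rightarrow\infty,
$$
then $\sum_{i,j}e^{-2\ell_{i,j}}=\infty$.
\end{lem}

{\bf Proof.}

\smallskip
{\em First step: ${\mathcal E}_N=o(N^2)$.}
\smallskip

Let $N_0\leq j\leq i\leq N$ (the case $i\leq j$ is symmetric). We join $(N_0,N_0)$ to $(i,i)$ by a staircase along the diagonal, and then $(i,i)$ to $(i,j)$ by a vertical segment. The inverses of the weights in \eqref{EN} add up to at most $2\sum_{k\geq1}k^{-2}\leq4$ along the staircase, and to at most $i\cdot i^{-2}\leq1$ along the segment. The Cauchy-Schwarz inequality, applied to each part, gives
$$
|\ell_{i,j}-\ell_{N_0,N_0}|\leq3\sqrt{{\mathcal E}_N}.
$$
Hence $L_N\leq|\ell_{N_0,N_0}|+o(N+L_N)$. This implies $L_N=o(N)$, and therefore ${\mathcal E}_N=o(N^2)$.

\smallskip
{\em Second step: dyadic averages.}
\smallskip

For $N\geq N_0$, let $\bar\ell_N$ be the average of $\ell$ over the square $T_N=[N,2N)^2\cap\Z^2$. Choose a point of $T_N$ and a point of $T_{2N}$, uniformly and independently. Join them by moving first horizontally and then vertically. A given edge of the grid $[N,4N]^2$ is used with probability at most $1/N$. Denoting by $\nabla\ell$ the increment along an edge, and summing over the $O(N^2)$ edges of this grid, we get
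$$
|\bar\ell_{2N}-\bar\ell_N|\leq\frac1N\sum|\nabla\ell|\leq C\Big(\sum|\nabla\ell|^2\Big)^{1/2}\leq\frac{C\sqrt{{\mathcal E}_{4N}}}N=o(1).
$$
It follows that $\bar\ell_N=o(\log N)$ along the powers of two. By the Jensen inequality, for such $N$,
$$
\sum_{(i,j)\in T_N}e^{-2\ell_{i,j}}\geq N^2e^{-2\bar\ell_N}=N^{2-o(1)}.
$$

\hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{sec:main}

We call a pair $(l,m)$ of frequencies \emph{admissible} if $l$ and $m$ are not collinear and, when $d=2$, if moreover $|l|\neq|m|$. These are the usual conditions for the generation of new modes (compare \cite{HM}).

The set $\SSS$ contains an admissible pair. Indeed it contains two non-collinear vectors, which is enough for $d\geq3$. Let $d=2$ and suppose that there is no admissible pair. Then these two vectors have the same length. Any other element of $\SSS$ is non-collinear with one of them, so it has that length too. Thus $\SSS$ lies on a circle, contrary to our assumption.

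\smallskip
{\em First case: there is an admissible pair $l,m\in\SSS$ with $n=l+m\notin\SSS$.}
\smallskip

We set
$$
\Sigma=\{u\in X\,|\,u_n=u^\star_n,\ B_n(u)\neq0\}.
$$
Since $a_n=0$, Lemma~\ref{pair}, applied in the plane of $l$ and $m$, gives $\mu(\Sigma)=1$. For any $u\in X$ the function $t\mapsto(\Phi_tu)_n-u_n^\star$ is of class $C^1$. At each time at which $\Phi_tu\in\Sigma$, this function vanishes and its derivative does not. Such times are isolated, so they form a countable set.

\smallskip
{\em Second case: $l+m\in\SSS$ for every admissible pair $l,m\in\SSS$.}
\smallskip

Choose an admissible pair $k_1,k_2\in\SSS$. As $\SSS=-\SSS$, we can assume $k_1\cdot k_2\geq0$. We have $k_1+k_2\in\SSS$. If $n=ik_1+jk_2$ with $i,j\geq1$, then $n$ is longer than $k_1$ and $k_2$ and is collinear with neither. So the pairs $(n,k_1)$ and $(n,k_2)$ are admissible. By induction, $ik_1+jk_2\in\SSS$ for all $i,j\geq1$.

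We claim that $\mu\perp\tilde\mu$. If not, we can apply Theorem~\ref{criterion} to the polynomials of Proposition~\ref{test}, with $D_N=N+L_N$. We obtain
$$
{\mathcal E}_N\leq C\Big(\int\LL G_N\,d\mu\Big)^2+C\log N=o\big((N+L_N)^2\big).
$$
Lemma~\ref{calculus} then gives $\sum_{i,j}a_{ik_1+jk_2}^2=\infty$, which contradicts \eqref{hyp}.

Hence there is a Borel set $E$ with $\mu(E)=1$ and $\tilde\mu(E)=0$. We define
$$
\Sigma=\big\{u\in E\ \big|\ |\{t\in I(u)\,|\,\Phi_tu\in E\}|=0\big\}.
$$
By the Fubini theorem and \eqref{average}, $\Sigma$ is a Borel set and $\mu(\Sigma)=1$. Consider any maximal solution. If it never meets $\Sigma$ there is nothing to prove. If it belongs to $\Sigma$ at some time, then by the flow property it spends zero time in $E$, and hence in $\Sigma$.

\hfill$\Box$

{\bf Proof of Corollary \ref{coro}.} By Theorem~\ref{main} and the Fubini theorem,
$$
\int_\R\Phi_t^\#\rho\,(\Sigma)\,dt=\int_X\big|\{t\in I(u)\,|\,\Phi_tu\in\Sigma\}\big|\,d\rho(u)=0.
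$$
So $\Phi_t^\#\rho\,(\Sigma)=0$ for almost every $t$, while $\mu(\Sigma)=1$. This proves (1).

For such a $t$, the set $\Sigma_t=\{u\in U_t\,|\,\Phi_tu\in\Sigma\}$ is $\rho$-negligible. If $\rho$ is quasi-invariant we deduce
$$
\rho(\Sigma\cap U_{-t})=\Phi_{-t}^\#\rho\,(\Sigma_t)=0.
$$
Letting $t\rightarrow0$ along such times we get $\rho(\Sigma)=0$, which proves (2).

\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AC} S.~Albeverio, A.-B.~Cruzeiro, {\it Global flows with invariant (Gibbs) measures for Euler and Navier-Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990), 431--444.

\bibitem{BL} J.~Bedrossian, M.~Latocca, {\it Non-invariance of Gaussian measures under the 2D Euler flow}, arXiv:2307.04214.

\bibitem{CW} A.~Carbery, J.~Wright, {\it Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Ch} J.-Y.~Chemin, {\it Perfect incompressible fluids}, Oxford University Press, 1998.

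\bibitem{Coe} J.~Coe, {\it Singular evolution of Gaussian measures under energy-critical and supercritical nonlinear Schr\"odinger equations}, arXiv:2611.03065.

\bibitem{CT} J.~Coe, L.~Tolomeo, {\it Sharp quasi-invariance threshold for the cubic Szeg\H{o} equation}, arXiv:2404.14950.

\bibitem{CVW} P.~Constantin, V.~Vicol, J.~Wu, {\it Analyticity of Lagrangian trajectories for well posed inviscid incompressible fluid models}, Adv. Math. 285 (2015), 352--393.

\bibitem{dSL} A.-S.~de Suzzoni, M.~Latocca, {\it Obstruction to quasi-invariance of Gaussian measures under transport flows on Riemannian manifolds}, arXiv:2609.01105.

\bibitem{DF} H.~Donnelly, C.~Fefferman, {\it Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

\bibitem{F} F.~Flandoli, {\it Weak vorticity formulation of 2D Euler equations with white noise initial condition}, Comm. Partial Differential Equations 43 (2018), 1102--1149.

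\bibitem{FZ} U.~Frisch, V.~Zheligovsky, {\it A very smooth ride in a rough sea}, Comm. Math. Phys. 326 (2014), 499--505.

\bibitem{HM} M.~Hairer, J.~Mattingly, {\it Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing}, Ann. of Math. 164 (2006), 993--1032.

\bibitem{Liu} Z.~Liu, {\it On the classification of invariant Gaussian measures for the 2D Euler equation}, arXiv:2608.01019.

\bibitem{NT} N.~Nikov, L.~Tolomeo, {\it Gaussian measures under the Navier-Stokes and heat flows are mutually singular}, arXiv:2610.23591.

\bibitem{OST} T.~Oh, P.~Sosoe, N.~Tzvetkov, {\it An optimal regularity result on the quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schr\"odinger equation}, J. \'Ec. polytech. Math. 5 (2018), 793--841.

\bibitem{Se} P.~Serfati, {\it Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides}, J. Math. Pures Appl. 74 (1995), 95--104.

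\bibitem{Sh} A.~Shnirelman, {\it On the analyticity of particle trajectories in the ideal incompressible fluid}, arXiv:1205.5837.

\bibitem{Tz} N.~Tzvetkov, {\it Quasiinvariant Gaussian measures for one-dimensional Hamiltonian partial differential equations}, Forum Math. Sigma 3 (2015), e28.

\bibitem{TV} N.~Tzvetkov, N.~Visciglia, {\it Gaussian measures associated to the higher order conservation laws of the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 249--299.

\bibitem{TV2} N.~Tzvetkov, N.~Visciglia, {\it Invariant measures and long-time behavior for the Benjamin-Ono equation}, Int. Math. Res. Not. (2014), no.~17, 4679--4714.

\bibitem{W} W.~Wolibner, {\it Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. 37 (1933), 698--726.

\end{thebibliography}
\end{document}
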